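\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\AA{\mathcal{A}}
\def\CC{\mathcal{C}}
\def\EE{\mathcal{E}}
\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\LL{\mathcal{L}}
\def\M{\mathcal{M}}
\def\O{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\QQ{\mathcal{Q}}
\def\RR{\mathcal{R}}
\def\om{\omega}
\def\for{\quad\text{for}\ \,}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Supp}{Supp}

\title{A vanishing theorem beyond log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

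\begin{document}

\begin{abstract}
We extend the vanishing theorems of Bertram--Ein--Lazarsfeld and de Fernex--Ein, with the same bound on the twist, to pairs that are not log canonical. In particular, the vanishing holds for every local complete intersection with nef normal bundle, however singular or non-reduced. In general the normal bundle may be negative by an amount determined by the log canonical threshold, and we show that this amount is optimal. The proof rests on a Kodaira vanishing theorem for singular local complete intersections. As an application, every local complete intersection of codimension $e$ in $\P^n$ defined by equations of degree at most $d$ has regularity at most $ed^{e+1}$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove the theorem below. We work over $\C$. A subscheme is \emph{regularly embedded} at a point if its ideal is generated there by a regular sequence, and $\EE\langle D\rangle$ denotes the twist of a vector bundle $\EE$ by a $\Q$-divisor class $D$, as in \cite[Section~6.2]{Laz}.

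\begin{thm}\label{thm:main}
Let $X$ be a projective variety with Gorenstein rational singularities, carrying a globally generated line bundle $\LL$ and an ample line bundle $\AA$. Let $V\subset X$ be a subscheme of pure codimension $e\ge1$, without embedded points, whose ideal sheaf is generated by sections of $\LL^{d_1},\dots,\LL^{d_t}$, where $d_1\ge\dots\ge d_t\ge0$. Denote by $Z\subseteq V$ the locus where $(X,(e-1)V)$ is not Kawamata log terminal, and set
$$
\delta=\max\{0,\ e-1-\lct(X,V)\}.
$$
Assume that
\begin{enumerate}
\item[(i)] $V$ is regularly embedded at its generic points and at all points of $Z$;
\item[(ii)] $N_{V/X}|_Z\langle\nu\AA\rangle$ is nef for some rational number $\nu\ge0$ with $\delta\nu<1$.
\end{enumerate}
Then
$$
H^i(X,\om_X\otimes\LL^k\otimes\AA\otimes\I_V)=0\for i>0,\ k\ge d_1+\dots+d_e.
$$
If $V$ is regularly embedded everywhere, then for all $m\ge1$ we also have
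$$
H^i(X,\om_X\otimes\LL^k\otimes\AA\otimes\I_V^m)=0\for i>0,\ k\ge md_1+d_2+\dots+d_e.
$$
\end{thm}

For smooth $X$ and $V$ this is due to Bertram, Ein and Lazarsfeld \cite{BEL}. De Fernex and Ein \cite[Theorem~1.1]{dFE} proved the first assertion when $X$ is a local complete intersection with rational singularities and $(X,eV)$ is log canonical. In that situation $Z$ is empty, and $X$ and $V$ are smooth at the generic points of $V$ by \cite[Proposition~4.1]{dFE}, so their result is a special case of Theorem~\ref{thm:main}.

Later work has kept the singularities of $V$ mild. Niu treated powers of the ideal of a log canonical local complete intersection \cite{Niu1}, and allowed finitely many non-log canonical points when $X=\P^n$ \cite{Niu2}. Chou \cite{Chou} allowed log canonical ambient pairs, again with finitely many exceptional points, in the smaller range $k\ge ed_1$. Lozovanu and Smith \cite{LS} gave a multigraded version for smooth varieties. Earlier, Chardin and Ulrich \cite{CU} had dealt with subschemes of $\P^n$ that are local complete intersections off a finite set and have rational singularities off a curve. Theorem~\ref{thm:main} does not subsume all of these variants. Its new feature is that the pair may be arbitrarily far from log canonical, along a set of any dimension. For instance, \emph{it applies to every regularly embedded subscheme with nef normal bundle}, including non-reduced ones.

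Condition (ii) is optimal. For every $e\ge2$ and every rational value of $\lct(X,V)$ in the interval $(0,e-1)$, we give an example with $\delta\nu=1$ in which the vanishing fails for all $k\ge d_1+\dots+d_e$. Condition (i) cannot be omitted either. See Examples~\ref{eg:sharp} and~\ref{eg:nonlci}.

As in \cite{BEL}, we pass to a residual intersection on the blow-up of $X$ along $V$. That scheme is now badly singular, and Kodaira vanishing can fail on singular varieties \cite{AJ}. However, it has an embedding whose normal bundle inherits the positivity of $N_{V/X}$, and this turns out to be enough. We use a local form of the following result.

\begin{thm}\label{thm:kodaira}
Let $W$ be a quasi-projective variety with Gorenstein rational singularities, and let $T\subset W$ be a projective subscheme, regularly embedded of codimension $r\ge1$. Let $\AA$ be an ample line bundle on $T$ such that $N_{T/W}\langle\nu\AA\rangle$ is nef for some rational $\nu\ge0$ with $(r-\lct(W,T))\,\nu<1$. Then
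$$
H^i(T,\om_T\otimes\AA)=0\for i>0.
$$
In particular, if $N_{T/W}$ is nef, then this holds for every ample $\AA$.
\end{thm}

Two cases were known. Kodaira vanishing holds on Cohen--Macaulay semi-log canonical varieties \cite{KSS}. It also holds on zero schemes of regular sections of nef vector bundles on a projective manifold, for ample line bundles coming from that manifold, by the Koszul complex and the Le Potier--Sommese theorems \cite[Section~7.3]{Laz}.

We turn to Castelnuovo--Mumford regularity. For $V\subset\P^n$, write $\reg(V)$ for the least $m$ such that $H^i(\I_V(m-i))=0$ for all $i>0$.

\begin{cor}\label{cor:reg}
Let $V\subset\P^n$ be a local complete intersection subscheme of pure codimension $e$, cut out by forms of degrees $d_1\ge\dots\ge d_t$, and define $\delta$ as above. If $N_{V/\P^n}(\nu)$ is nef for some integer $\nu\ge0$, then
$$
\reg(V)\le d_1+\dots+d_e-e+1+\lfloor\delta\nu\rfloor .
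$$
\end{cor}

For $\nu=0$ this is exactly the bound of \cite{BEL}, which complete intersections attain. One can always bound $\nu$ in terms of the degrees, and this removes the hypothesis on the normal bundle as well.

\begin{cor}\label{cor:poly}
If a local complete intersection subscheme $V\subset\P^n$ of pure codimension $e$ is cut out by forms of degree at most $d$, then $\reg(V)\le e\,d^{e+1}$.
\end{cor}

This bound depends neither on $n$ nor on the singularities. By comparison, the bounds of \cite{Fall} for general singular schemes are doubly exponential in the dimension of the singular locus. We do not know the best exponent in Corollary~\ref{cor:poly}; see Remark~\ref{rmk:quadratic}.

\section{Vanishing theorems for vector bundles}

We use the Kawamata--Viehweg vanishing theorem, in its absolute and relative forms, together with the following logarithmic Akizuki--Nakano theorem \cite{AMPW} (see also \cite[Section~6]{EV}). We state it in Serre dual form.

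\begin{thm}\label{thm:AN}
Let $P$ be a smooth projective variety, and let $\Delta$ be a $\Q$-divisor with coefficients in $(0,1)$ whose support $D$ has simple normal crossings. If $\M$ is a line bundle such that $\M-\Delta$ is ample, then
$$
H^q\big(P,\Omega^a_P(\log D)\otimes\M(-D)\big)=0\for a+q>\dim P.
$$
\end{thm}

The next lemma is proved by the usual reduction of Le Potier's theorem to a projective bundle (cf.\ \cite[Section~7.3]{Laz}). The additional point is that logarithmic poles along a relative hyperplane absorb a fractional multiple of a line subbundle, however negative that subbundle is. Projective bundles parametrize quotients.

\begin{lem}\label{lem:LP}
Let $0\to\PP\to\EE\to\RR\to0$ be an exact sequence of vector bundles on a smooth projective variety $S$, with $\PP$ of rank $1$ and $\EE$ of rank $r$. Let $G$ be a $\Q$-divisor such that $\EE\langle G\rangle$ is nef, and let $\Delta$ be a $\Q$-divisor with simple normal crossing support and coefficients in $[0,1)$. Fix an integer $0\le p\le r-1$ and a rational number $0<\lambda<1$. If $\Lambda$ is a line bundle such that
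$$
H:=\Lambda-\lambda\PP-\Delta-(p+\lambda)G
$$
is ample, then
$$
H^q\big(S,\om_S\otimes\Lambda\otimes\wedge^p\RR\big)=0\for q>r-1-p.
$$
\end{lem}

\begin{proof}
Let $\psi\colon P=\P(\EE)\to S$ be the projection and $\xi$ the class of $\O_P(1)$. The divisor $\Gamma=\P(\RR)$ has class $\xi-\psi^*\PP$. If $y_0$ is a local generator of $\PP$, the rule $y\mapsto y_0\,d(y/y_0)$, for $y\in\EE$, does not depend on $y_0$ and defines an isomorphism
$$
\psi^*\RR\cong\Omega^1_{P/S}(\log\Gamma)\otimes\O_P(1).
$$
Put $\M=\psi^*\Lambda\otimes\O_P(p)\otimes\O_P(\Gamma)$. Then
$$
\M-\psi^*\Delta-(1-\lambda)\Gamma\equiv(p+\lambda)(\xi+\psi^*G)+\psi^*H.
$$
This class is ample, because $\xi+\psi^*G$ is nef and $\psi$-ample. Set $D_S=\Supp\Delta$, $D=\Gamma+\psi^*D_S$ and $s=\dim S$. By Theorem~\ref{thm:AN}, the sheaf $\Omega_P^{s+p}(\log D)\otimes\M(-D)$ has no cohomology in degrees $q>r-1-p$. It has a filtration with quotients
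$$
\psi^*\big(\Omega_S^{s-l}(\log D_S)\otimes\Lambda(-D_S)\otimes\wedge^{p+l}\RR\big)\otimes\O_P(-l),
\qquad 0\le l\le r-1-p.
$$
The functor $R\psi_*$ kills the terms with $l>0$, and sends the term with $l=0$ to $\om_S\otimes\Lambda\otimes\wedge^p\RR$.
\end{proof}

\section{Kodaira vanishing on regularly embedded subschemes}

In this section $W$ is a quasi-projective variety with Gorenstein rational (hence canonical) singularities, and $T\subset W$ is a closed subscheme, regularly embedded of codimension $r\ge1$, with normal bundle $N$. If $T$ is reduced, then $W$ is smooth at the generic points of $T$, and blowing up $T$ produces one prime divisor over each of these points. We call these the \emph{main divisors}.

Theorem~\ref{thm:kodaira} is part (a) of the next proposition. Part (b) is the local form needed for Theorem~\ref{thm:main}.

\begin{prop}\label{prop:kodaira}
Let $\Sigma\subseteq T$ be a projective closed subset, and let $\AA$ be a line bundle on $T$ that is ample on $\Sigma$. Let $\delta,\nu\ge0$ be rational numbers such that
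$$
\lct(W,T)\ge r-\delta,\qquad N|_\Sigma\langle\nu\AA\rangle\ \text{is nef},\qquad\delta\nu<1.
$$
\begin{enumerate}
\item[(a)] If $\Sigma=T$, then $H^i(T,\om_T\otimes\AA)=0$ for $i>0$.
\item[(b)] Suppose that $T$ is reduced, with a resolution $\rho\colon\widetilde T\to T$. Suppose also that $\Sigma$ contains the center of every divisor over $W$, other than the main ones, whose log discrepancy with respect to $(W,rT)$ is at most $0$. Then $\QQ=\om_T/\rho_*\om_{\widetilde T}$ is supported on $\Sigma$, and $H^i(T,\QQ\otimes\AA)=0$ for $i>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f\colon W'\to W$ be a log resolution of $(W,T)$ obtained by blowing up $T$ and then further centers, and write $\I_T\cdot\O_{W'}=\O_{W'}(-F)$. There is an effective divisor $\Theta'$, lying over the further centers, such that $-\Theta'$ is ample over $\Bl_TW$. We may assume that $F+\Theta'$ has simple normal crossing support. In case (b) we also arrange that no further center dominates a component of $T$, and that the main divisors are disjoint on $W'$. We denote their sum by $E_0$.

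The surjection $f^*N^\vee\to\O_F(-F)$ gives an exact sequence of vector bundles on $F$,
\begin{equation}\label{eq:R}
0\to\O_F(F)\to f^*N\to\RR\to0.
\end{equation}

\smallskip
\emph{Step 1: passing to $W'$.}
Regard $\AA^{-1}$ as a coherent sheaf on $W$, and set
$$
\CC=R\mathcal{H}om(Lf^*\AA^{-1},\om_{W'})[r].
$$
Since $W$ has rational singularities, $Rf_*Lf^*\AA^{-1}=\AA^{-1}$. Grothendieck duality therefore gives $Rf_*\CC\cong\om_T\otimes\AA$. We claim that the cohomology sheaves of $\CC$ are
\begin{equation}\label{eq:H}
\mathcal H^{p+1-r}(\CC)\cong\om_F\otimes\wedge^p\RR\otimes f^*\AA,\qquad0\le p\le r-1,
\end{equation}
and that the others are zero.

Locally on $W$, the scheme $T$ is the zero scheme of a regular section of a free sheaf $\EE$ with $\EE|_T=N$. Up to a shift and a twist, $\CC$ is then the Koszul cochain complex $\wedge^\bullet f^*\EE$ of the pulled back section. That section is the product of an equation of $F$ and a nowhere vanishing section of $f^*\EE(-F)$. The latter embeds $\O_{W'}(F)$ in $f^*\EE$ as a subbundle, with quotient $\RR'$, say. The cocycles in $\wedge^{p+1}f^*\EE$ form the subbundle $\O_{W'}(F)\otimes\wedge^p\RR'$, and the coboundaries are its multiples by the equation of $F$. This proves \eqref{eq:H} locally. Two local choices are related by an invertible matrix which restricts on $T$ to the transition matrix of $N$, and its exterior powers give the comparison map of the Koszul resolutions. Hence the local isomorphisms glue.

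In case (b), dualizing $Lf^*\AA^{-1}\to f^*\AA^{-1}|_{E_0}$ gives a morphism
$$
\om_{E_0}\otimes f^*\AA\,[r-1]\to\CC.
$$
Its cone $\CC'$ has the cohomology sheaves \eqref{eq:H}, except that $\om_F$ is replaced by $\om_F/\om_{E_0}$ when $p=0$. Now $E_0$ is smooth and is birational over $T$ to a $\P^{r-1}$-bundle on $\widetilde T$. So $Rf_*\O_{E_0}\cong R\rho_*\O_{\widetilde T}$, compatibly with the maps from $\O_T$. By duality and Grauert--Riemenschneider vanishing, $Rf_*$ takes the morphism above to the inclusion $\rho_*\om_{\widetilde T}\otimes\AA\subseteq\om_T\otimes\AA$. Thus $Rf_*\CC'\cong\QQ\otimes\AA$.

\smallskip
\emph{Step 2: a filtration of $\om_F$.}
Fix a rational number $0<\eta<1$ with $(\delta+\eta)\nu<1$. Choose an effective $\Q$-divisor $\Theta$, with the same support as $F+\Theta'$ and with coefficients less than $\eta$, such that $-\Theta$ is $f$-ample and
\begin{equation}\label{eq:ample}
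\big(1-(\delta+\eta)\nu\big)f^*\AA-\Theta\quad\text{is ample on }f^{-1}(\Sigma).
\end{equation}
A sufficiently small multiple of $F+\epsilon\Theta'$, with $0<\epsilon\ll1$, has these properties. For $0\le\lambda\le1$ put
$$
F_\lambda=\lceil\lambda F-\Theta\rceil .
$$
This divisor increases from $0$ to $F$, with jumps at finitely many rational values $\lambda\in(0,1)$. We now break ties by perturbing $\Theta$ slightly. In case (b), we first raise the coefficients along the components of $F-E_0$, so that the main divisors are the first to enter. In both cases, a general perturbation then ensures that each jump replaces $F_\lambda$ by $F_\lambda+E$ for a single prime divisor $E$.

The subsheaves $\om_{F_\lambda}$ filter $\om_F$, with quotients $\om_E(F_\lambda)$. In case (b), $\om_{E_0}$ is a term of this filtration. It follows that $Rf_*\CC$ is a successive extension of the complexes
$$
\GG_{p,\lambda}=Rf_*\big(\om_E(F_\lambda)\otimes\wedge^p\RR\otimes f^*\AA\big)[r-1-p],
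$$
where $0\le p\le r-1$ and $\lambda$ runs over the jumps. Likewise $Rf_*\CC'$ is a successive extension of those $\GG_{p,\lambda}$ for which $p\ge1$ or $F_\lambda\ge E_0$, and in case (b) we consider only these. It suffices to prove that each $\GG_{p,\lambda}$ is supported on $\Sigma$ and has no hypercohomology in positive degrees.

\smallskip
\emph{Step 3: if $\GG_{p,\lambda}\ne0$, then $f(E)\subseteq\Sigma$ and $p+\lambda\le\delta+\eta$.}
From \eqref{eq:R} we obtain on $E$ the exact sequence
$$
0\to\wedge^p\RR\to\wedge^{p+1}f^*N(-F)\to\dots\to\wedge^rf^*N(-(r-p)F)\to0.
$$
So if $\GG_{p,\lambda}\neq0$, then $Rf_*\om_E(F_\lambda-aF)\ne0$ for some $1\le a\le r-p$. The $\Q$-divisor $(\lambda'-a)F-\Theta$ is $f$-ample for all $\lambda'\le1$. By relative Kawamata--Viehweg vanishing, $Rf_*\om_E(F_\lambda-aF)$ is therefore a sheaf, namely the cokernel of the first inclusion in
$$
f_*\om_{W'}(F_\lambda-aF)\subseteq f_*\om_{W'}(F_\lambda+E-aF)\subseteq\om_W.
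$$
Being a nonzero direct image of a line bundle on the irreducible variety $E$, this sheaf has support exactly $f(E)$. On the other hand, both inclusions are equalities over any open set above which
$$
K_{W'/W}+F_\lambda-(r-p)F
$$
is effective. Hence this divisor has a component $E'$ with negative coefficient such that $f(E)\subseteq f(E')$.

Let $k'$, $m'$, $\theta'$ be the coefficients of $E'$ in $K_{W'/W}$, $F$, $\Theta$. Since $k'\ge0$, we have $m'\ge1$. The negativity gives
$$
(r-\delta)m'\le k'+1\le(r-p-\lambda)m'+\theta',
$$
so $p+\lambda\le\delta+\eta$. Since $F_\lambda\geq0$, it also gives $k'+1\le rm'$. In case (b), $E'$ is not a main divisor: these have $k'=r-1$ and $m'=1$, so their coefficients are nonnegative when $p\ge1$ or $F_\lambda\ge E_0$. Thus $f(E')\subseteq\Sigma$ in both cases.

\smallskip
\emph{Step 4: conclusion.}
Suppose that $\GG_{p,\lambda}\neq0$. By Step~3, $E$ is projective. Apply Lemma~\ref{lem:LP} to the restriction of \eqref{eq:R} to $E$, with
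$$
G=\nu f^*\AA,\qquad\Lambda=\O_E(F_\lambda)\otimes f^*\AA,\qquad\Delta=(F_\lambda-\lambda F+\Theta)|_E.
$$
The divisor $F_\lambda-\lambda F+\Theta$ has coefficients in $[0,1)$, and does not contain $E$ because $E$ jumps at $\lambda$. The class $H$ of the lemma is the restriction of $(1-(p+\lambda)\nu)f^*\AA-\Theta$, which is ample by \eqref{eq:ample} and Step~3. The conclusion of the lemma is that $\mathbb H^i(W,\GG_{p,\lambda})=0$ for $i>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Write $\I=\I_V$, $N=N_{V/X}$ and $\sigma=d_1+\dots+d_{e-1}$. Let $U\subseteq X$ be the complement of the locus where $V$ is not regularly embedded. It contains $Z$ and the generic points of $V$. Let $\beta\colon B\to X$ be the blow-up of $V$, with $\O_B(1)=\I\cdot\O_B$. We recall that, over $U$, the variety $B$ is Gorenstein and
\begin{equation}\label{eq:blowup}
\om_B=\beta^*\om_X\otimes\O_B(1-e),\qquad R\beta_*\O_B(l)=\I^l\for l\ge1-e,
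\end{equation}
where $\I^l=\O_X$ for $l\le0$ (cf.\ \cite[Expos\'e~VII]{SGA}).

Fix a log resolution $\pi\colon Y\to X$ of $(X,V)$, and let $\rho\colon Y\to B$ be the induced morphism. Let $\sum F_i$ be the simple normal crossing divisor formed by the exceptional locus and $\pi^{-1}(V)$. Write
$$
\I\cdot\O_Y=\O_Y(-F),\qquad F=\sum m_iF_i,\qquad K_{Y/X}=\sum k_iF_i.
$$
A \emph{stratum} is either $Y$ or a component of an intersection of some of the $F_i$.

We cut $B$ as in \cite{BEL}. Let $f_l\in H^0(\LL^{d_l})$ be the given generators of $\I$. For $j=1,\dots,e-1$ in turn, choose
$$
g_j=\sum_{l\ge j}a_{jl}f_l,\qquad a_{jl}\in H^0(X,\LL^{d_j-d_l})\ \text{general},
$$
and let $\bar g_j$ be the induced section of $\beta^*\LL^{d_j}(1)$. The sections $g_1,\dots,g_{j-1}$ and $f_j,\dots,f_t$ together generate $\I$. So $\bar g_j$ moves in a linear system that has no base points on the zero scheme of $\bar g_1,\dots,\bar g_{j-1}$. Let $T\subseteq B$ be the zero scheme of $\bar g_1,\dots,\bar g_{e-1}$. For the same reason,
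\begin{equation}\label{eq:gg}
\beta^*\LL^{d_e}(1)|_T\quad\text{is globally generated.}
\end{equation}
By Bertini's theorem we may assume the following.
\begin{enumerate}
\item[($*$)] The inverse image of $T$ is smooth of codimension $e-1$, or empty, in every stratum $S$. If $S\subseteq\Supp F$, the same holds in the part of $S\times_XB$ lying over $U$, where it is a $\P^{e-1}$-bundle over $S$.
\end{enumerate}
In particular $\widetilde T=\rho^{-1}(T)$ is smooth and has no component inside $\sum F_i$. Hence $T$ is generically smooth of codimension $e-1$ in $B$. Over $U$ it is Gorenstein and reduced, and $\widetilde T\to T$ is a resolution.

Let $C\subseteq X$ be the zero scheme of $g_1,\dots,g_{e-1}$. None of its components lies in $V$, and $C\setminus V\cong T\setminus\beta^{-1}(V)$. Thus $C$ is a reduced complete intersection with resolution $\widetilde T\to C$, and $\om_C=\om_X\otimes\LL^\sigma|_C$. Consider the subsheaf
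$$
\GG=\pi_*\om_{\widetilde T}(-F)\subseteq\om_C.
$$

\begin{lem}\label{lem:G}
We have $\GG\subseteq\I\cdot\om_C$, with equality away from $Z$. Moreover $R\pi_*\om_{\widetilde T}(-F)=\GG$, and $H^i(\GG\otimes\LL^{k-\sigma}\otimes\AA)=0$ for $i>0$ and $k\ge\sigma+d_e$.
\end{lem}

\begin{proof}
The last two assertions follow from \eqref{eq:gg} and Kawamata--Viehweg vanishing on $\widetilde T$.

By adjunction, $\om_{\widetilde T}(-F)$ is the restriction of $\om_Y(-eF)\otimes\pi^*\LL^\sigma$. The terms of its Koszul resolution on $Y$ are sums of the sheaves $\om_Y(-lF)$, $1\le l\le e$, twisted by line bundles from $X$. These have no higher direct images. So $\pi_*\om_Y(-eF)\otimes\LL^\sigma\to\GG$ is surjective. In other words, $\GG=\J\cdot\om_C$, where $\J=\J(X,eV)$ is the multiplier ideal.

Over $U$ we have $\pi_*\om_Y(-eF)\subseteq\beta_*\om_B(e)=\om_X\otimes\I$ by \eqref{eq:blowup}. Since $U$ contains all associated points of $V$, it follows that $\J\subseteq\I$ on $X$. Finally $\J\supseteq\I\cdot\J(X,(e-1)V)$, and the right side equals $\I$ away from $Z$.
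\end{proof}

It remains to control the quotient $\I\om_C/\GG$. Choose $s+1$ sections generating $\I\otimes\LL^{d_1}$, with $s\ge e$. They embed $B$ in $X\times\P^s$. Put
$$
W=U\times\P^s,\qquad T_U=T\cap W,\qquad\Sigma=T\cap\beta^{-1}(Z).
$$
The set $\Sigma$ is projective.

\begin{lem}\label{lem:T}
The scheme $T_U$ is regularly embedded in $W$, of codimension $r=s+e-1$, and the following hold.
\begin{enumerate}
\item[(1)] $\lct(W,T_U)\ge r-\delta$.
\item[(2)] A divisor with log discrepancy at most $0$ with respect to $(W,rT_U)$ either is a main divisor or has center in $\Sigma$.
\item[(3)] $N_{T_U/W}|_\Sigma\langle\nu\beta^*\AA\rangle$ is nef.
\end{enumerate}
\end{lem}

\begin{proof}
We work over $U$ and drop it from the notation. Near a point of $V$, choose a basis of $\O_X^{s+1}$ such that the surjection onto $\I$ sends $e$ of its elements to a regular sequence $h_1,\dots,h_e$ and the others to zero. Then $B$ lies in the subbundle $X\times\P^{e-1}$ defined by $s+1-e$ coordinates. On a standard chart of this subbundle, it is defined by the $e-1$ equations $h_j-y_jh_1$, $2\le j\le e$. The scheme $T$ is defined by $e-1$ further equations, which lift the $\bar g_j$. Away from $V$, the variety $B$ is a graph. This proves the first assertion.

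Pull these equations back to $Y\times\P^s$, and consider a point over $T$. Let $z_i$ be equations of the divisors $F_i\times\P^s$ through the point, and set $\phi=\prod z_i^{m_i}$. We have $h_j-y_jh_1=\phi u_j$, where $u_2,\dots,u_e$ define the graph of $\rho$ in $Y\times\P^{e-1}$. Denote the other $s$ equations by $w_1,\dots,w_s$. The ideal of $T$ pulls back to
$$
(\phi u_2,\dots,\phi u_e,w_1,\dots,w_s)\qquad\text{or}\qquad(\phi,w_1,\dots,w_s),
$$
according to whether or not the point is on the graph. By the two parts of ($*$), the functions $(z,u,w)$ in the first case, and $(z,w)$ in the second, are part of a local coordinate system. The first description also holds at points not over $V$, with $\phi=1$.

Let $v$ be a divisorial valuation with center in $T$. Let $a(v)$ be its log discrepancy over $W$, and put $\mu=v(\I_T)$. Using the coordinates above at a general point of its center on $Y\times\P^s$, we get
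\begin{equation}\label{eq:disc}
a(v)\ge\sum(k_i+1)v(z_i)+\sum v(u_j)+\sum v(w_l),
\end{equation}
where we read $v(u_j)$ as $0$ in the second case. For all $i,j,l$ we have
$$
k_i+1\ge(e-1-\delta)m_i,\qquad v(\phi)+v(u_j)\ge\mu,\qquad v(w_l)\ge\mu .
$$
Since $0\le e-1-\delta\le e-1$, this gives $a(v)\ge(e-1-\delta)\mu+s\mu$, which is (1).

If the center of $v$ does not lie over $Z$, then $k_i+1>(e-1)m_i$ for every $i$ occurring in \eqref{eq:disc}. So $a(v)>r\mu$ unless the center lies in none of the $F_i\times\P^s$. In the remaining case $W$ and $T$ are smooth at the generic point of the center, and there $a(v)\le r\mu$ holds only for a main divisor. This proves (2).

For (3), let $D=\P(N^\vee)\subseteq V\times\P^s$ be the exceptional divisor of $\beta$. It contains $\Sigma$. There are exact sequences
\begin{gather*}
0\to N_{T/B}\to N_{T/W}\to N_{B/W}|_T\to0,\\
0\to N_{D/V\times\P^s}\to N_{D/W}\to\beta^*N\to0,
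\end{gather*}
and $N_{B/W}|_D$ is a quotient of $N_{D/W}$. The bundle $N_{T/B}=\bigoplus_{j<e}\beta^*\LL^{d_j}(1)|_T$ is globally generated by \eqref{eq:gg}. So is $N_{D/V\times\P^s}$, being a quotient of the pull-back of $T_{\P^s}$. Nefness of $\Q$-twisted bundles is preserved by extensions and quotients, so (3) follows from hypothesis~(ii).
\end{proof}

Let $m\ge1$ and $k\ge\sigma+md_e$, and put $\AA_m=\beta^*(\LL^{k-\sigma}\otimes\AA)(m)|_T$. By \eqref{eq:gg}, this is the product of $\beta^*\AA$ and a globally generated $\beta$-ample line bundle. Hence $\AA_m$ is ample, and $N_{T_U/W}|_\Sigma\langle\nu\AA_m\rangle$ is nef. By Lemma~\ref{lem:T}, Proposition~\ref{prop:kodaira}(b) applies. The sheaf $\QQ=\om_T/\rho_*\om_{\widetilde T}$ on $T_U$ is thus supported on $\Sigma$, and
\begin{equation}\label{eq:Q}
H^i(T_U,\QQ\otimes\AA_m)=0\for i>0.
\end{equation}

Over $U$, adjunction and \eqref{eq:blowup} give $\om_T=\beta^*\om_C$. By \eqref{eq:blowup} again, the Koszul resolution of $\O_T(1)$ pushes forward to the Koszul complex of $g_1,\dots,g_{e-1}$, with $\I$ in place of $\O_X$ in degree zero. That complex resolves $\I/\I_C$, so $R\beta_*\om_T(1)=\I\om_C$ over $U$. Comparing with Lemma~\ref{lem:G}, we find
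$$
R\beta_*\QQ(1)\cong\I\om_C/\GG,
$$
both sides being supported on $Z\subseteq U$. Lemma~\ref{lem:G} and \eqref{eq:Q}, with $m=1$, now show that the last term of
$$
0\to\om_X\otimes\LL^k\otimes\AA\otimes\I_C\to\om_X\otimes\LL^k\otimes\AA\otimes\I\to\I\om_C\otimes\LL^{k-\sigma}\otimes\AA\to0
$$
has no higher cohomology for $k\ge\sigma+d_e$. Neither does the first, by the Koszul resolution of $\I_C$ and Kawamata--Viehweg vanishing on $X$. This proves the first assertion of the theorem.

Suppose finally that $U=X$, and let $k\ge md_1+d_2+\dots+d_e$. Then $k\ge\sigma+md_e$. By \eqref{eq:Q} and Kawamata--Viehweg vanishing on $\widetilde T$, the sheaf
$$
\om_T\otimes\AA_m=\beta^*(\om_X\otimes\LL^k\otimes\AA)(m)|_T
$$
has no higher cohomology. For $1\le l\le e-1$, the $l$-th term of its Koszul resolution on $B$ is a sum of sheaves $\beta^*(\om_X\otimes\LL^{k-b}\otimes\AA)(m-l)$ with $b\le d_1+\dots+d_l$. In view of \eqref{eq:blowup}, these have no higher cohomology: by induction on $m$ if $l<m$, and by Kawamata--Viehweg vanishing on $X$ if $l\ge m$. The same then holds for the term with $l=0$, whose cohomology is that of $\om_X\otimes\LL^k\otimes\AA\otimes\I^m$. \qed

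\section{Applications to regularity and examples}

\begin{proof}[Proof of Corollary~\ref{cor:reg}]
Take $\LL=\O(1)$ and $\AA=\O(a)$, where $a=\lfloor\delta\nu\rfloor+1$. Condition (ii) holds with $\nu/a$ in place of $\nu$, so
$$
H^i(\I_V(l))=0\for i>0,\ l\ge d_1+\dots+d_e-n+\lfloor\delta\nu\rfloor.
$$
This gives the vanishings required for regularity when $i\le n-e+1$. For larger $i$ we have $H^i(\I_V(l))=H^i(\O_{\P^n}(l))$, which is zero for $l\ge-n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Write $N=N_{V/\P^n}$. We show that $N(d^{e+1}-d)$ is nef. Since $\delta\le e-1$, Corollary~\ref{cor:reg} then gives
$$
\reg(V)\le ed-e+1+(e-1)(d^{e+1}-d)\le e\,d^{e+1}.
$$

Let $\gamma\colon\Gamma\to V$ be a morphism from a smooth projective curve, and put $c=\deg\gamma^*\O(1)$. Fix a linear space $\Pi\cong\P^{e-1}$ disjoint from $V$. Let $S\to\Gamma$ be the $\P^e$-bundle whose fiber over $x$ is the span of $\Pi$ and $\gamma(x)$. It maps to $\P^n$, and the pull-back $H$ of the hyperplane class satisfies $H^{e+1}=c$. The inverse image $V'\subset S$ of $V$ misses a hyperplane in each fiber, so it is finite over $\Gamma$. It is therefore a local complete intersection curve, whose normal bundle is the pull-back of $N$.

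Blow up $V'$, and let $E$ be the exceptional divisor. The classes $H$ and $D=dH-E$ are nef, so
$$
\deg\big(N^\vee(d)|_{V'}\big)=D^e\cdot E\le d\,D^e\cdot H\le d^{e+1}c.
$$
The bundle $N^\vee(d)$ is globally generated, and one component of $V'$ is the section defined by $\gamma$. Hence $\gamma^*N^\vee(d)$ has degree at most $d^{e+1}c$, and so does each of its line subbundles. Dually, every quotient line bundle of $\gamma^*N$ has degree at least $(d-d^{e+1})c$, as required.
\end{proof}

\begin{eg}
The following subschemes are regularly embedded with nef normal bundle as soon as they have the expected codimension: zero schemes of sections of nef vector bundles, inverse images of smooth subvarieties under morphisms $X\to\P^n$, and intersections of smooth subvarieties of a homogeneous variety. Theorem~\ref{thm:main} applies to them with no transversality assumption, and with any choice of $\LL$ and of equations.
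\end{eg}

We end by showing that the hypotheses of Theorem~\ref{thm:main} are needed.

\begin{eg}\label{eg:sharp}
Fix $e\ge2$ and a rational number $0<c<e-1$. Write $c=s/j$ with integers $s\ge e$ and $j\geq2$. Take any $b\ge1$, and set $q=jb$. Let $u_0,\dots,u_e$ be coordinates on $\P^e$, and let $h$ be the hyperplane class. Consider
$$
\psi\colon X=\P\big(\O\oplus\O(b)^{\oplus s}\big)\to\P^e,\qquad\LL=\O_X(1),
$$
with fiber coordinates $x_0\in H^0(\LL)$ and $x_1,\dots,x_s\in H^0(\LL(-bh))$. The bundle $\LL$ is globally generated, and it is trivial on the section $S=\{x_1=\dots=x_s=0\}$. Define a vector bundle $\FF$ of rank $e$ on $\P^e$ by
$$
0\to\FF\to\O(q)^{\oplus(e+1)}\xrightarrow{(u_0^q,\dots,u_e^q)}\O(2q)\to0.
$$
General forms $p_0,\dots,p_e$ of degree $j$ in $x_1,\dots,x_s$ give a map $\psi^*\FF\to\LL^j$. Let $V$ be its zero scheme. It is cut out by the sections $u_l^qp_m-u_m^qp_l$ of $\LL^j$, so all the degrees $d_i$ are equal to $j$.

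The blow-up of $X$ along $S$ is a $\P^1$-bundle over $\P^e\times\P^{s-1}$, with the exceptional divisor $E$ as a section. On it, $\I_V$ becomes the product of $\O(-jE)$ and the ideal of the inverse image of a subscheme of $\P^e\times\P^{s-1}$. That subscheme is the zero scheme of a general member of a space of sections generating $\FF^\vee(q)\boxtimes\O(j)$, so it is smooth of codimension $e$. Consequently $V$ is regularly embedded of codimension $e$, and
$$
\lct(X,V)=c,\qquad Z=S,\qquad\delta=e-1-c,\qquad N_{V/X}|_Z=\FF^\vee .
$$
The number $\delta q=(e-1)q-sb$ is a positive integer, so $\AA=\LL(\delta qh)$ is ample. Since $\FF^\vee(q)$ is globally generated, $N_{V/X}|_Z\langle\nu\AA\rangle$ is nef for $\nu=1/\delta$.

For $l\ge j$, the sheaf $\psi_*(\I_V\otimes\LL^l)$ is graded by the degree in $x_1,\dots,x_s$. Its part of degree $j$ is $\FF$, as the forms $p_m$ are linearly independent. The group $H^1(\FF(\mu))$ is the part of degree $2q+\mu$ of $\C[u_0,\dots,u_e]/(u_0^q,\dots,u_e^q)$, and this ring has socle degree $(e+1)(q-1)$. By the Leray spectral sequence,
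\begin{equation}\label{eq:nonzero}
H^1\big(X,\I_V\otimes\LL^l(\mu h)\big)\ne0\for l\ge j,\ \mu=(e-1)q-e-1.
\end{equation}
Now $\om_X=\LL^{-s-1}((sb-e-1)h)$, so $\om_X\otimes\LL^k\otimes\AA=\LL^{k-s}(\mu h)$ with this same $\mu$. Therefore the conclusion of Theorem~\ref{thm:main} fails for every $k\ge ej$, although $\delta\nu=1$.
\end{eg}

\begin{rmk}\label{rmk:quadratic}
In Example~\ref{eg:sharp}, take $e=s=2$ and $b=j=d\ge3$. The projection $\psi$, together with the sections $x_0$ and $y_{il}=x_iu_l^d$ of $\LL$, embeds $X$ in $\P^2\times\P^6$. There $V$ is defined by the equations
$$
u_l^dy_{im}=u_m^dy_{il},\qquad p_m(y_{1l},y_{2l})=p_l(y_{1m},y_{2m}).
$$
In the Segre embedding, $V$ becomes a local complete intersection in $\P^{20}$ cut out by forms of degree at most $d$. Since $H^1(\O_X(d^2-3))=0$, it follows from \eqref{eq:nonzero} that some section of $\O_V(d^2-3)$ does not extend to $\P^{20}$. Hence $\reg(V)\ge d^2-1$, and the bound of Corollary~\ref{cor:poly} cannot be replaced by one that is linear in $d$.
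\end{rmk}

\begin{eg}\label{eg:nonlci}
Let $X=\P^s\times\P^2$ with $s\ge3$, and let $u_0,\dots,u_s$ be coordinates on $\P^s$. Let $\mathfrak m=(x,y)$ be the ideal of $\P^s\times\{\mathrm{pt}\}$. Put $j=s+2$, and let $p_0,\dots,p_s$ be the monomials of degree $j$ in $x,y$ other than $x^j$ and $y^j$. Define $V$ by
$$
\I_V=(x^j,y^j)+\mathfrak m^{j+1}+(u_lp_m-u_mp_l)_{l,m}.
$$
Then $\mathfrak m^j/\I_V\cong\O_{\P^s}(1)$. So $V$ is flat over $\P^s$, and hence Cohen--Macaulay of codimension $2$. It is cut out by sections of $\LL=\O(1,j+1)$, so that $d_1+d_2=2$.

Take $\AA=\O(1,1)$ and $k=s-1\ge2$. The line bundle $\om_X\otimes\LL^k\otimes\AA$ has degree $-1$ on $\P^s$. It has no sections on $X$, but it has a nonzero section on $V$, so the vanishing fails. Yet $\I_V$ has the same integral closure as $(x^j,y^j)$, the ideal of a complete intersection with trivial normal bundle. Thus conditions (i) and (ii) cannot be relaxed to a condition on the normalized blow-up alone.
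\end{eg}

\end{document}
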